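\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lang}{\left\langle}
\newcommand{\rang}{\right\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wT}{\widetilde T}
\newcommand{\mm}[2]{\mod\{#1\}_{#2}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{Fourier pairing and binomial formula for nonsymmetric
Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a canonical basis of interpolation Laurent polynomials
which is orthogonal for the six-parameter Fourier pairing of type
$C^\vee C_n$, prove that it has an extra vanishing property, and
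compute its norms. This gives a binomial formula for nonsymmetric
Koornwinder polynomials. We also show that an irreducible Weyl group
and a lattice admit an orthogonal basis triangular in the dominance
order only in the case of signed permutations of $\Z^n$.
\end{abstract}

\section{Introduction}

Okounkov \cite{O1} observed that Cherednik's Fourier pairing \cite{C}
on symmetric polynomials is diagonalized by the interpolation
Macdonald polynomials; see \cite{BG,CNO} for applications. His
argument is very general, provided one fixes a total order on the
weights and accepts a basis that depends on it. For $GL_n$, much more
is true: the basis does not depend on the order, it vanishes at many
more nodes than its definition requires, and its norms are products.
We ask for which other Fourier pairings such a basis exists.

For nonsymmetric Macdonald polynomials of type $GL_n$, interpolation
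polynomials and binomial formulas are due to Knop and Sahi
\cite{K,S1,S2}, see also \cite{SS}. For symmetric Koornwinder
polynomials they are due to Okounkov \cite{O2}, see also Rains
\cite{R}. For nonsymmetric Koornwinder polynomials, the closest
earlier work is that of Disveld, Koornwinder, and Stokman \cite{DKS}.
They constructed nonsymmetric interpolation Laurent polynomials
$G_\al$, made conjectures about extra vanishing based on computations
in rank two, and left extra vanishing and the binomial formula as open
problems.

We treat this case by means of a different family $\{I_\al\}$, which
agrees with $\{G_\al\}$ up to scalars when $\al$ has no negative
entries. The polynomials $I_\al$ obey a simple recursion and have the
extra vanishing property (Theorem~\ref{T1}), which the $G_\al$ inherit
(Corollary~\ref{C1}). They are orthogonal for the Fourier pairing on
all Laurent polynomials (Theorem~\ref{T2}), and their norms are
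explicit products (Theorem~\ref{T3}). The binomial formula
(Theorem~\ref{T4}) follows, as do Sahi's duality \cite{S3} and the
orthogonality in the symmetric $BC_n$ case.

One would like to have the same picture for every root system. We
prove that this is impossible (Theorem~\ref{T5}): among irreducible
Weyl groups acting on lattices, only the signed permutations of $\Z^n$
admit an orthogonal basis that is triangular in the dominance order.
In particular, no exceptional root system does. This complements the
classification in \cite{O3}, where the algebra of symmetric
polynomials is fixed and the nodes vary.

The proof of Theorem~\ref{T2}, given Theorem~\ref{T1}, is the two-step
argument of \cite{O1}. The recursion, the order $\subset$, and the
deduction of extra vanishing from a Pieri-type rule are modeled on the
$GL_n$ theory of \cite{K,S1}. That theory relies on the cyclic
symmetry of the affine Dynkin diagram, which is absent here. It is
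replaced by two reflection symmetries, already visible in one
variable. All parameters are indeterminates throughout.

\section{Simplest example}

Order the integers as $0,-1,1,-2,2,\dots$, write $\be<\al$ for this
order, and attach to the integers the nodes
$$
\wh 0=a\,,\quad \wh{-1}=(qa)^{-1}\,,\quad \wh 1=qa\,,\quad
\wh{-2}=(q^2a)^{-1}\,,\quad\dots\,.
$$
The corresponding Newton polynomials are
$$
I_m=x^{-m}\prod_{\be<m}(x-\wh\be)\,,\qquad
I_{-m}=x^{m-1}\prod_{\be<-m}(x^{-1}-\wh\be^{-1})\,,
$$
for $m=0,1,\dots$ and $m=1,2,\dots$, respectively. Each is obtained
from the previous one by adding a linear factor:
$$
I_{-m-1}=q^m(x^{-1}-q^{-m}a^{-1})\,I_m\,,\qquad
I_m=-a\,(x-q^{-m}a^{-1})\,I_{-m}\,.
$$
Observe that $I_m$ is invariant under $x\mapsto 1/(qx)$, while
$I_{-m}/(x^{-1}-a^{-1})$ is invariant under $x\mapsto 1/x$. In $n$
variables, the first symmetry and the first recursion will survive in
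$x_1$, and the second ones in $x_n$.

\section{Interpolation Laurent polynomials}

\subsection{}

Let $W$ be the group of signed permutations. For $\al\in\Z^n$, let
$\al^+$ be the partition in $W\al$, and call $|\al|=\sum|\al_i|$ the
degree of $x^\al$. A vector \emph{dominates} another if each of its
$n$ partial sums is at least as large. We write $\be\le\al$ if either
$\al^+\ne\be^+$ and $\al^+$ dominates $\be^+$, or $\al^+=\be^+$ and
$\al$ dominates $\be$.

Put $\ep_i=1$ if $\al_i\ge0$ and $\ep_i=-1$ otherwise, and let
$$
p_i=\left|2n\al_i+n-i+\tfrac12\right|\,,\qquad
k_i=\#\{j:\ p_j<p_i\}\,.
$$
We think of the entry $\al_i$ as a particle with position $p_i$ and
rank $k_i$. The position determines both $i$ and $\al_i$, and
$p_i\not\equiv\pm p_j \pmod{2n}$ for $i\ne j$. The node attached to
$\al$ is the point with coordinates
$$
\wh\al_i=q^{\al_i}\,(a\,t^{k_i})^{\ep_i}\,.
$$
These are the nodes of \cite{DKS} in the principal specialization,
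with $s=a$.

We write $\al\subset\be$ if the particles of $\al$ can be matched with
those of $\be$ so that no position decreases. Equivalently, beyond any
given point $\be$ has at least as many particles as $\al$; in
particular, a common particle of $\al$ and $\be$ may be disregarded.
Since $|\al_i|$ is a nondecreasing function of $p_i$, the relation
$\al\subset\be$ implies that the diagram of $\be^+$ contains that of
$\al^+$. If the two diagrams are equal, matched entries have equal
absolute values, and then $\be$ dominates $\al$. Hence
\begin{equation}\label{ord}
\al\subset\be\quad\Rightarrow\quad\al\le\be\,.
\end{equation}

\subsection{}

For $0<j<n$, let $s_j$ exchange the coordinates $j$ and $j+1$ of $\al$
or of $x$, and let
$$
s_0:\ \al_1\mapsto-1-\al_1\,,\ \ x_1\mapsto 1/(qx_1)\,,\qquad
s_n:\ \al_n\mapsto-\al_n\,,\ \ x_n\mapsto 1/x_n\,.
$$
We call $\al\to s_j\al$ an \emph{ascent} in the following four cases:
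\begin{itemize}
\item[(A)] $j=0$ and $\al_1\ge0$;
\item[(B)] $j=n$ and $\al_n<0$;
\item[(C)] $0<j<n$ and $\al_j<0\le\al_{j+1}$;
\item[(D)] $0<j<n$, $\al_j<\al_{j+1}$, and $\ep_j=\ep_{j+1}$.
\end{itemize}
In cases (A) and (B), one particle advances by $1$. Under a
transposition $s_j$, a nonnegative entry moving left or a negative
entry moving right advances by $1$, and an entry moving the opposite
way recedes by $1$. If $s_j\al\ne\al$, no particle passes another, so
the ranks travel with the entries and
$$
\wh{s_j\al}=s_j\wh\al\,.
$$
If $s_j\al=\al$, then $\wh\al_j=t\,\wh\al_{j+1}$ for $0<j<n$, and
$\wh\al_n=a$ for $j=n$.

For $0<j<n$, consider the Demazure--Lusztig operators
$$
T_j=t+\ph_j(x)\,(s_j-1)\,,\qquad
\ph_j=\frac{x_j-tx_{j+1}}{x_j-x_{j+1}}\,.
$$
They commute with multiplication by $s_j$-invariants and satisfy
\begin{equation}\label{Hecke}
T_j^2=(t-1)T_j+t\,,\quad T_j\,x_j^{-1}\,T_j=t\,x_{j+1}^{-1}\,,\quad
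T_j\,x_{j+1}\,T_j=t\,x_j\,.
\end{equation}
Since $\ph_j(\wh\be)=0$ exactly when $s_j\be=\be$, we have for all
$\be$
\begin{equation}\label{Tev}
[T_jf](\wh\be)=\big(t-\ph_j(\wh\be)\big)\,f(\wh\be)+
\ph_j(\wh\be)\,f(\wh{s_j\be})\,.
\end{equation}

\subsection{}\label{Br}

The $s_j$ generate an affine Weyl group acting on $\mathbb R^n$, with
mirrors $v_i\pm v_j\in\Z$, $2v_i\in\Z$ and fundamental alcove
$-\frac12<v_1<\dots<v_n<0$. The orbit of $0$ is $\Z^n$ and its
stabilizer is $W$. The chains of ascents from $0$ to $\al$ are the
reduced words for the shortest element taking $0$ to $\al$.

The Bruhat order $\preceq$ on $\Z^n$ is generated by the relations
$\sigma\be\prec\be$, where $\sigma$ is a reflection whose mirror
separates $\be$ from the alcove. We need three standard facts.
\begin{itemize}
\item[(B1)] If $\al\to s_j\al$ is an ascent and $\be\preceq\al$, then
$\be\prec s_j\al$ and $s_j\be\preceq s_j\al$.
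\item[(B2)] For $j\ne 0$, the lattice points strictly between $\be$
and $s_j\be$ lie below the larger of these two.
\item[(B3)] If $\be\preceq\al$, then $\be\le\al$.
\end{itemize}
Here (B1) is the lifting property, and the relations in (B2) are
generating ones. As for (B3), let $\sigma\be\prec\be$ be a generating
relation. If the mirror misses $0$, then $\sigma\be$ lies strictly
inside a segment with ends in $W\be$. Otherwise, $\sigma\in W$ and
$\be-\sigma\be$ is a positive multiple of $e_i$ or of $e_i\pm e_j$
with $i<j$.

\subsection{}

The rest of this section is devoted to the following result.

\begin{Theorem}\label{T1}
For every $\al\in\Z^n$ there is a unique Laurent polynomial $I_\al$
over $\mathbb Q(q,t,a)$ such that
\begin{align}
&I_\al\equiv x^\al\mm{x^\be}{\be<\al}\,,\label{I1}\\
&I_\al(\wh\be)=0\,,\quad\be<\al\,.\label{I2}
\end{align}
It satisfies $I_\al(\wh\al)\ne0$ and has the extra vanishing property
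\begin{equation}\label{exv}
I_\al(\wh\be)=0\,,\quad\al\not\subset\be\,.
\end{equation}
We have $I_0=1$ and, for the four kinds of ascents,
\begin{equation}\label{rec}
I_{s_j\al}=
\begin{cases}
q^{\al_1}\,(x_1^{-1}-\wh\al_1^{-1})\,I_\al\,,&\textup{(A)}\\
-a\,(x_n-\wh\al_n)\,I_\al\,,&\textup{(B)}\\
T_j\,I_\al\,,&\textup{(C)}\\
\big(T_j-t+\ph_j(\wh\al)\big)\,I_\al\,.&\textup{(D)}
\end{cases}
\end{equation}
\end{Theorem}

By \eqref{ord}, the same polynomials solve the Newton interpolation
problem for every total order refining $\le$. For example, if $n=2$,
then
$$
I_{(1,0)}=x_1+\frac1{qx_1}-at-\frac1{qat}+
\frac{1-t}{1-qt}\left(x_2+\frac1{x_2}-a-\frac1a\right).
$$
This vanishes at the node $(1/(qa),qat)$ of $(-1,1)$, so \eqref{exv}
sees more than the inclusion of diagrams. We do not address the
converse of \eqref{exv}.

\subsection{}

\begin{Lemma}\label{L1}
Let $S\subset\Z^n$ be a finite set, closed under replacing an entry by
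an earlier term of the sequence $0,-1,1,-2,2,\dots$. Then every
function on $\{\wh\be\}_{\be\in S}$ is the restriction of a unique
combination of $\{x^\be\}_{\be\in S}$.
\end{Lemma}

\begin{proof}
It suffices to see that the determinant of this linear system is
nonzero at $t=1$. There, $\wh\be_i$ depends only on $\be_i$, and
products of one-variable Newton polynomials make the system triangular
with nonzero diagonal.
\end{proof}

This proves the uniqueness in Theorem~\ref{T1}. Let $F_r$ be the space
of Laurent polynomials of degree at most $r$, and let
$V_r\subset F_r$ consist of those that vanish at all $\wh\be$ with
$|\be|<r$. By Lemma~\ref{L1}, $V_r\cap F_{r-1}=0$, and restriction
identifies $V_r$ with the functions on the nodes with $|\be|=r$. Put
$$
\partial_0f=\frac{f-s_0f}{x_1^{-1}-qx_1}\,,\qquad
\partial_nf=\frac{f-s_nf}{x_n^{-1}-x_n}\,,\qquad
D=(x_n^{-1}-a^{-1})\,\partial_n\,.
$$
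The divided differences $\partial_0$ and $\partial_n$ take $F_r$ to
$F_{r-1}$. The value $[\partial_0f](\wh\be)$ is a nonzero multiple of
$f(\wh\be)-f(\wh{s_0\be})$. The value $[Df](\wh\be)$ is a nonzero
multiple of $f(\wh\be)-f(\wh{s_n\be})$, both being zero if $\be_n=0$.
Hence $\partial_0V_r\subset V_{r-1}$, and $V_r$ is preserved by $D$,
by $x_nD$, and, in view of \eqref{Tev}, by $T_j^{\pm1}$ for $0<j<n$.

\subsection{}

We first construct $I_\al$ up to a scalar, using conditions that keep
track of the signs. Let $\nu(\al)$ be the vector with coordinates
$$
\nu_j(\al)=\#\{i\le j:\ \al_i<0\}\,,\quad j=1,\dots,n\,.
$$
We write $\nu(\be)<\nu(\al)$ if these vectors are different and
$\nu_j(\be)\le\nu_j(\al)$ for all $j$. For $j\ne0$, the reflection
$s_j$ changes only $\nu_j$, and by at most $1$.

Let $r=|\al|$. Say that $f\in V_r$ has \emph{type} $\al$ if
\begin{itemize}
\item[(i)] every monomial $x^\be$ of degree $r$ in $f$ has $\be_i<0$
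whenever $\al_i<0$;
\item[(ii)] for $|\be|=r$, we have $f(\wh\be)=0$ unless $\be=\al$ or
$\nu(\be)<\nu(\al)$.
\end{itemize}
With $y_\al=\prod_{\al_i<0}x_i^{-1}$, condition (i) says that
$f\in y_\al F_{r-\nu_n(\al)}+F_{r-1}$.

\begin{Lemma}\label{L2}
The polynomials of type $\al$ form a line. Its generator $f_\al$ does
not vanish at $\wh\al$. If $\al_1\ge0$, then $f_\al(\wh\be)=0$
whenever $|\be|=|\al|$ and $\wh\be_1\ne\wh\al_1$. Moreover, up to
nonzero factors,
\begin{equation}\label{down}
f_\al=D\,f_{s_n\al}\ \text{ in case \textup{(B)}}\,,\qquad
f_\al=T_j^{-1}f_{s_j\al}\ \text{ in case \textup{(C)}}\,.
\end{equation}
\end{Lemma}

\begin{proof}
Let $S$ consist of all $\be$ with $|\be|<r$ and of those with
$|\be|=r$ and $\nu(\be)\ge\nu(\al)$. A polynomial $f$ of type $\al$
involves only monomials $x^\be$ with $\be\in S$, and it vanishes at
the nodes of $S\setminus\{\al\}$. By Lemma~\ref{L1}, $f(\wh\al)=0$
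implies $f=0$.

Let $\al\to\de=s_j\al$ be an ascent of kind (B) or (C), so that
$\nu(\al)=\nu(\de)+e_j$. Suppose $f_\de$ exists, and let $f$ be
$Df_\de$ or $T_j^{-1}f_\de$, respectively. Then $f$ satisfies (i),
because of the factor $x_n^{-1}-a^{-1}$ in $D$ and the relation
$T_j^{-1}x_{j+1}^{-1}=t^{-1}x_j^{-1}T_j$. It satisfies (ii), because
$\nu(\be)<\nu(\de)$ implies that both $\nu(\be)$ and $\nu(s_j\be)$ are
less than $\nu(\al)$. Also, $f(\wh\al)$ is a nonzero multiple of
$f_\de(\wh\de)$, since $f_\de(\wh\al)=0$.

If $\al$ has no negative entries, then (i) is empty and $f_\al$ exists
by Lemma~\ref{L1}. Otherwise, we take for $j$ the place of the last
negative entry and use induction on $\sum_i\nu_i(\al)$. If
$\al_1\ge0$, this construction uses only $j\ge2$ and so never changes
the first coordinate of a node. This gives the remaining assertion.
\end{proof}

\subsection{}

\begin{Lemma}\label{L3}
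Each of the four operators in \eqref{rec} takes $f_\al$ to a nonzero
multiple of $f_{s_j\al}$. The operator in \textup{(D)} does so
whenever $\ep_j=\ep_{j+1}$ and $\al_j\ne\al_{j+1}$. If
$\al_j=\al_{j+1}$, then $T_jf_\al=tf_\al$.
\end{Lemma}

\begin{proof}
Put $\de=s_j\al$ and $r=|\al|$. Case (C) is contained in \eqref{down}.

\emph{Case} (D). Let $\ep_j=\ep_{j+1}$. We claim that the set
$\{\be:\nu(\be)<\nu(\al)\}$ is $s_j$-stable. Only those $\be$ matter
for which exactly one of $\be_j,\be_{j+1}$ is negative. For them,
$\nu(s_j\be)\ne\nu(\al)$ and
$\nu_j(s_j\be)\le\nu_{j+1}(\be)=\nu_{j-1}(\be)+1$, while $\nu_j(\al)$
equals either $\nu_{j+1}(\al)$ or $\nu_{j-1}(\al)+1$. This proves the
claim. Now $T_j$ commutes with $y_\al=y_\de$, so \eqref{Tev} shows
that $g=(T_j-t+\ph_j(\wh\al))f_\al$ vanishes at $\wh\al$ and has type
$\de$. If $\de=\al$, this forces $g=0$. Otherwise,
\begin{equation}\label{valD}
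g(\wh\de)=\ph_j(\wh\de)\,f_\al(\wh\al)\ne0\,.
\end{equation}

\emph{Case} (A). By Lemma~\ref{L2}, $f_\al$ vanishes at all $\wh\be$
with $|\be|=r$ and $\be_1<0$. Therefore $\partial_0f_\al\in V_{r-1}$
vanishes at all nodes of degree $r-1$ and is zero. That is,
\begin{equation}\label{inv}
s_0f_\al=f_\al\,,\quad\al_1\ge0\,.
\end{equation}
The polynomial $g=(x_1^{-1}-\wh\al_1^{-1})f_\al$ lies in $V_{r+1}$,
again by Lemma~\ref{L2}, and $\partial_0g=f_\al$.

Next, $\partial_0f_\de\in V_r$ is a nonzero polynomial of type $\al$.
Indeed, (i) holds because $\partial_0$ commutes with $y_\al$. For
$|\be|=r$, the value $[\partial_0f_\de](\wh\be)$ is zero if $\be_1<0$.
If $\be_1\ge0$, it is a nonzero multiple of $f_\de(\wh{s_0\be})$, and
$\nu(s_0\be)=\nu(\be)+(1,\dots,1)$. This gives (ii) and nonvanishing
at $\wh\al$.

Scale $f_\de$ so that $\partial_0f_\de=f_\al$. Then $g-f_\de$ is
$s_0$-invariant, and all of its monomials of degree $r+1$ contain a
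negative power of $x_1$. Since $s_0$ reverses the sign of this power,
there are no such monomials. Thus $g-f_\de\in V_{r+1}\cap F_r=0$.

\emph{Case} (B). Suppose first that $\al_1,\dots,\al_{n-1}\ge0$. Among
the nodes of degree $r$, the polynomial $f_\de$ is then supported at
$\wh\de$, and $f_\al=Df_\de$ is supported at $\wh\al$ and $\wh\de$.
Hence $(x_n-\wh\al_n)f_\al$, which lies in $V_r$, is a multiple of
$f_\de$.

Otherwise, let $i<n$ be the place of the first negative entry of
$\al$. By cases (A) and (C), one and the same operator takes
$f_{s_{i-1}\al}$ to $f_\al$ and $f_{s_{i-1}\de}$ to $f_\de$, up to
scalars. It is either a multiplication operator or $T_{i-1}$, so it
commutes with $x_n$. We conclude by induction on the sum of the places
of the negative entries.
\end{proof}

\subsection{}

Define $I_\al$ by applying \eqref{rec} along any chain of ascents from
$0$ to $\al$. By Lemma~\ref{L3}, it has type $\al$. We claim that
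\begin{equation}\label{tri}
I_\al\equiv x^\al\mm{x^\be}{\be\prec\al}\,.
\end{equation}
This will show that $I_\al$ is independent of the chain and, by (B3),
that it satisfies \eqref{I1}.

Each ascent preserves \eqref{tri} by (B1), (B2), and the following
remarks. In case (A), we have $x_1^{-1}I_\al=x_1^{-1}s_0I_\al$ by
\eqref{inv}, and $x_1^{-1}s_0\,x^\be=q^{-\be_1}x^{s_0\be}$. In case
(B), $I_\al$ is $x_n^{-1}-a^{-1}$ times an $s_n$-invariant by
\eqref{down}, whence
$$
-a\,x_nI_\al=s_nI_\al+(a^{-1}-a)\,\partial_nI_\al\,,
$$
and the exponents in $\partial_nx^\be$ lie strictly between $\be$ and
$s_n\be$. In cases (C) and (D), the exponents in $T_jx^\be$ lie on the
segment from $\be$ to $s_j\be$, and $x^{s_j\al}$ has coefficient $1$
in $T_jx^\al$.

\subsection{}

It remains to prove \eqref{exv}, which implies \eqref{I2} by
\eqref{ord}. We use a rule of Pieri type.

\begin{Lemma}\label{L4}
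For every $i$, the product $(x_i^{-\ep_i}-\wh\al_i^{-\ep_i})\,I_\al$
is a linear combination of polynomials $I_\ga$ with $\ga\supset\al$
and $\ga\ne\al$.
\end{Lemma}

\begin{proof}
For $\al_i\ge0$, we show by induction on $i$ that all $\ga$ that occur
belong to the set
$$
\Gamma_i(\al)=\{\ga\supset\al:\ \ga_i<0\,,\ \ga_l=\al_l
\text{ for } l>i\}\,.
$$
For $i=1$, this is case (A) of \eqref{rec}. Now let $\al_{i+1}\ge0$
and $\de=s_i\al$. Note that
\begin{equation}\label{Gam}
s_i\,\Gamma_i(\de)\subset\Gamma_{i+1}(\al)\,.
\end{equation}
Indeed, along $\al\to\de\to\ga\to s_i\ga$ the entry $\al_i$ goes to
the place $i+1$ and comes back, while the other particles do not
recede at any of the three steps. We compute
$$
t\,x_{i+1}^{-1}I_\al=T_i\,x_i^{-1}\,T_i\,I_\al\,.
$$

Suppose $\al_i<0$. Then $T_iI_\al=I_\de$. By induction,
$x_i^{-1}I_\de$ equals $\wh\al_{i+1}^{-1}I_\de$ plus a combination of
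$I_\ga$ with $\ga\in\Gamma_i(\de)$. We have
$T_iI_\de=tI_\al+(t-1)I_\de$ and $\de\in\Gamma_{i+1}(\al)$. Each $\ga$
has $\ga_i,\ga_{i+1}<0$, so by Lemma~\ref{L3} $T_iI_\ga$ is a
combination of $I_\ga$ and $I_{s_i\ga}$. Both labels lie in
$\Gamma_{i+1}(\al)$, by $\ga\supset\de\supset\al$ and by \eqref{Gam}.

Suppose $\al_i\ge0$. The span of $I_\al$ and $I_\de$ is $T_i$-stable
by Lemma~\ref{L3}. Let $X$ be the operator on it that multiplies
$I_\al$ by $\wh\al_i^{-1}$ and $I_\de$ by $\wh\de_i^{-1}$. By (ii) and
\eqref{Tev}, restriction identifies this span with the functions on
$\{\wh\al,\wh\de\}$, respects $T_i$, and turns $X$ into multiplication
by $x_i^{-1}$. Hence $T_iXT_iI_\al=t\,\wh\al_{i+1}^{-1}I_\al$. By
induction, $(x_i^{-1}-X)T_iI_\al$ is a combination of $I_\ga$ with
$\ga$ in $\Gamma_i(\al)$ or in $\Gamma_i(\de)$. These have
$\ga_i<0\le\ga_{i+1}$, so $T_iI_\ga=I_{s_i\ga}$. Finally,
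$s_i\ga\in\Gamma_{i+1}(\al)$, by $s_i\ga\supset\ga$ in the first case
and by \eqref{Gam} in the second.

For $\al_i<0$, the argument is the mirror image of this one, with left
and right, and also negative and nonnegative, interchanged. The
induction descends from $i=n$, which is case (B) of \eqref{rec}. It
uses $t\,x_i=T_i\,x_{i+1}T_i$ and the sets
$\{\ga\supset\al:\ \ga_i\ge0,\ \ga_l=\al_l\text{ for }l<i\}$.
\end{proof}

Fix $\be$ and suppose that \eqref{exv} fails for some $\al$. Since
$I_\al\in V_{|\al|}$, any such $\al$ has $|\al|\le|\be|$, so we may
choose one that is maximal with respect to $\subset$. There is an $i$
with $\wh\al_i\ne\wh\be_i$. Evaluating the product in Lemma~\ref{L4}
at $\wh\be$, we find $\ga\supsetneq\al$ with $I_\ga(\wh\be)\ne0$. As
$\ga\not\subset\be$, this contradicts the choice of $\al$.
Theorem~\ref{T1} is proved.

\subsection{}\label{sym}

The polynomial $G_\al$ of \cite{DKS} is the element of $F_{|\al|}$
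with $G_\al(\wh\be)=\de_{\al,\be}$ for $|\be|\le|\al|$. The matrix
$[I_\ga(\wh\be)]_{|\be|=|\ga|=|\al|}$ is triangular with respect to
$\subset$, and hence so is its inverse. Thus $G_\al$ is a combination
of the $I_\ga$ with $\ga\supset\al$ and $\ga\in W\al$, and we obtain

\begin{Corollary}\label{C1}
We have $G_\al(\wh\be)=0$ unless $\al\subset\be$. In particular,
$G_\al(\wh\be)=0$ unless the diagram of $\be^+$ contains that of
$\al^+$.
\end{Corollary}

The symmetric $BC_n$ interpolation polynomial of \cite{O2} is, up to
normalization, $R_\la=\sum_{\al\in W\la}G_\al$, see
\cite[Theorem 1]{DKS}. It is therefore a combination of the $I_\al$
with $\al\in W\la$.

\section{Nonsymmetric Koornwinder polynomials}

\subsection{}

Introduce three more parameters $b,c,d$. Put $t_0=-cd/q$, $t_n=-ab$,
and $t_j=t$ for $0<j<n$. We extend the definition
$T_j=t_j+\ph_j(x)(s_j-1)$ to $j=0,n$ by
$$
\ph_0=\frac{(1-cx_1)(1-dx_1)}{1-qx_1^2}\,,\qquad
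\ph_n=\frac{(x_n-a)(x_n-b)}{x_n^2-1}\,.
$$
Formula \eqref{Tev} then holds for all $j$, with $t_j$ in place of
$t$. Set $\wT_j=t_j^{-1/2}T_j$ and
$$
Y_i=\wT_{i-1}^{-1}\cdots\wT_1^{-1}\,\wT_0\,\wT_1\cdots\wT_{n-1}\,
\wT_n\,\wT_{n-1}\cdots\wT_i\,.
$$
These operators are defined over the field generated by the six
parameters and
$$
a^*=t_0^{1/2}t_n^{1/2}=\sqrt{abcd/q}\,.
$$
Let $*$ be the involution of this field that exchanges $a$ with $a^*$
and fixes $q$, $t$, $ab$, $ac$, $ad$. It acts on Laurent polynomials
through their coefficients.

We use the following known facts \cite{N,S3,M}. Our conventions are
those of \cite{M,CGR} with the variables inverted.
\begin{itemize}
\item[(H1)] The operators $Y_i$ commute, and each $\wT_j-\wT_j^{-1}$
is a scalar.
\item[(H2)] There are Laurent polynomials
$E_\al\equiv x^\al\mm{x^\be}{\be<\al}$ with
$Y_iE_\al=\wh\al_i^{\,*}E_\al$ for all $i$. They are the nonsymmetric
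Koornwinder polynomials.
\item[(H3)] If $s_{j_1}\cdots s_{j_l}$ is a reduced word for the
operator $f(x)\mapsto f(q^\al x)$, then
$Y^\al=\wT_{j_1}^{\pm1}\cdots\wT_{j_l}^{\pm1}$ for certain signs. All
factors to the left of the first $\wT_0^{\pm1}$ have exponent $-1$.
See \cite[\S3.2]{M}.
\end{itemize}

\subsection{}

The \emph{Fourier pairing} of two Laurent polynomials is
\begin{equation}\label{pair}
\lang f,g\rang=\big[f^*(Y)\,g\big](\wh0)\,.
\end{equation}
It is linear in $g$ and $*$-linear in $f$. By (H2),
\begin{equation}\label{fE}
\lang f,E_\al\rang=f(\wh\al)^*\,E_\al(\wh0)\,.
\end{equation}

\begin{Theorem}\label{T2}
We have $\lang I_\al,I_\be\rang=0$ for all $\al\ne\be$ in $\Z^n$.
\end{Theorem}

Note that the basis $\{I_\al\}$ does not depend on $b,c,d$. By
Section~\ref{sym}, the theorem contains the orthogonality of the
symmetric polynomials $R_\la$.

\subsection{}

We show that $\lang I_\al,I_\be\rang\ne0$ implies both $\al\le\be$ and
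$\be\le\al$. For the first inequality, expand $I_\be$ in the $E_\ga$
with $\ga\le\be$, and apply \eqref{fE}, \eqref{exv}, and \eqref{ord}.

For the second, choose a chain of ascents
$0=\ga^0\to\dots\to\ga^l=\ga$, with $\ga^m=s_{j_m}\ga^{m-1}$. The map
$s_{j_l}\cdots s_{j_1}$ has the form $x\mapsto q^\ga\,w_\ga(x)$ with
$w_\ga\in W$, and it is the shortest element of its coset modulo $W$.
So the operator $f(x)\mapsto f(q^\ga x)$ has a reduced word consisting
of the letters of a reduced word for $w_\ga$, followed by
$s_{j_1}\cdots s_{j_l}$. Let $\chi_\ga$ be the product of $t_j^{1/2}$
over the letters $s_j$ of the word for $w_\ga$. Since
$[\wT_jf](\wh0)=t_j^{1/2}f(\wh0)$ for $j\ne0$, (H3) gives
$$
[Y^\ga f](\wh0)=\chi_\ga^{-1}\,
\big[\wT_{j_1}^{\pm1}\cdots\wT_{j_l}^{\pm1}f\big](\wh0)\,.
$$
By (H1), \eqref{Tev}, and (B1), it follows that
\begin{equation}\label{Yf}
[Y^\ga f](\wh0)=\kappa_\ga\,f(\wh\ga)+
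\sum_{\eta\prec\ga}\kappa_{\ga,\eta}\,f(\wh\eta)\,,\qquad
\kappa_\ga=\chi_\ga^{-1}\prod_{m=1}^l
t_{j_m}^{-1/2}\,\ph_{j_m}\big(\wh{\ga^{m-1}}\big)\,,
\end{equation}
with coefficients independent of $f$. By \eqref{I1} and (B3),
$\lang I_\al,I_\be\rang$ is therefore a combination of the values
$I_\be(\wh\eta)$ with $\eta\le\al$. These vanish unless $\be\le\al$,
which proves Theorem~\ref{T2}. The same computation shows that
\begin{equation}\label{diag}
\lang I_\al,I_\al\rang=\kappa_\al\,I_\al(\wh\al)\,.
\end{equation}

\subsection{}

We now make \eqref{diag} explicit. Write
$(u;q)_m=\prod_{l=0}^{m-1}(1-uq^l)$ and
$(u,v;q)_m=(u;q)_m(v;q)_m$. Put $m_i=|\al_i|$, and let $m_i'=m_i$ if
$\al_i\ge0$ and $m_i'=m_i-1$ otherwise. For $p_i>p_j$, put
$$
h^\pm_{ij}=\left\lfloor\frac{p_i\pm p_j}{2n}\right\rfloor .
$$

\begin{Theorem}\label{T3}
The norm $N_\al=\lang I_\al,I_\al\rang$ is given by
\begin{multline}\label{norm}
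N_\al=\prod_{i=1}^n\ep_i\,
\frac{(ac\,t^{k_i},ad\,t^{k_i};q)_{m_i}\,
(q\,t^{k_i},ab\,q\,t^{k_i};q)_{m_i'}}
{(aa^*)^{m_i}\,q^{m_i'(m_i'+1)}\,t^{2k_i(m_i+m_i')}}\\
\times\prod_{p_i>p_j}t^{h^+_{ij}+h^-_{ij}}\,
\frac{(qt^{k_i-k_j+1},qt^{k_i-k_j-1};q)_{h^-_{ij}}}
{(qt^{k_i-k_j},qt^{k_i-k_j};q)_{h^-_{ij}}}\,.
\end{multline}
\end{Theorem}

\begin{proof}
Clearly $N_0=1$. Let $\al\to\de=s_j\al$ be an ascent. Since
$\wh\al=q^\al w_\al(\wh0)$, the signed permutation $w_\al$ takes
$(n,\dots,1)$ to the vector with entries $\ep_i(k_i+1)$. If $j\ne0$,
then $w_\de=s_jw_\al$ is shorter than $w_\al$, so
$\chi_\de=t_j^{-1/2}\chi_\al$. If $j=0$, the first entry of this
vector becomes negative. This creates the inversions $e_1$ and
$e_1\pm e_i$ with $k_i<k_1$, so $\chi_\de=t_n^{1/2}t^{k_1}\chi_\al$.
Thus
$$
\frac{\kappa_\de}{\kappa_\al}=\ph_j(\wh\al)\quad(j\ne0)\,,\qquad
\frac{\kappa_\de}{\kappa_\al}=\frac{\ph_0(\wh\al)}{a^*\,t^{k_1}}
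\quad(j=0)\,.
$$
We multiply this by $\rho=I_\de(\wh\de)/I_\al(\wh\al)$ in each of the
four cases.

(A) Let $\al_1=m$, $k=k_1$, and $u=\wh\al_1=aq^mt^k$. By \eqref{rec}
and \eqref{inv}, $\rho=q^m(qu-u^{-1})$, so
$$
\frac{N_\de}{N_\al}=
-\frac{(1-ac\,q^mt^k)(1-ad\,q^mt^k)}{aa^*\,t^{2k}}\,.
$$

(B) Let $\al_n=-m$, $k=k_n$, and $u=\wh\al_n=(aq^mt^k)^{-1}$. Since
$I_\al/(x_n^{-1}-a^{-1})$ is $s_n$-invariant, \eqref{rec} gives
$\rho=a(1-u^2)(1-au)/(a-u)$, so
$$
\frac{N_\de}{N_\al}=a(1-au)(u-b)=
-\frac{(1-q^mt^k)(1-ab\,q^mt^k)}{q^{2m}\,t^{2k}}\,.
$$

(C) Evaluating $I_\al=T_j^{-1}I_\de$ at $\wh\al$, we get
$\rho=t/\ph_j(\wh\al)$, so $N_\de/N_\al=t$.

(D) Let $z=\wh\al_{j+1}/\wh\al_j=q^Mt^{|k_j-k_{j+1}|}$, where
$M=\al_{j+1}-\al_j$. By \eqref{valD}, $\rho=\ph_j(\wh\de)$, so
$$
\frac{N_\de}{N_\al}=t\,\frac{(1-tz)(1-z/t)}{(1-z)^2}\,.
$$

Now follow the particles along a chain of ascents from $0$ to $\al$.
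Each keeps its rank. The one that ends as $\al_i$ makes the steps (A)
with $m=0,\dots,m_i-1$ and the steps (B) with $m=1,\dots,m_i'$. This
gives the first product in \eqref{norm}.

For two particles at positions $p>p'$, the integers $p\pm p'$ start
between $0$ and $2n$ and are never divisible by $2n$. So they can pass
a multiple of $2n$ only at a step that moves both particles. If this
step is of kind (C), then $p+p'$ passes a multiple of $2n$ upwards and
$p-p'$ is unchanged. If it is of kind (D), then $p-p'$ goes from
$2nM-1$ to $2nM+1$ and $p+p'$ is unchanged. Hence the pair ending as
$\al_i,\al_j$ makes $h^+_{ij}$ steps (C), and makes the steps (D) with
$M=1,\dots,h^-_{ij}$. This gives the second product.
\end{proof}

Visibly, $N_\al\ne0$ and $N_\al^*=N_\al$. We thus recover the duality
theorem.

\begin{Corollary}[Sahi, \cite{S3}]
The pairing \eqref{pair} satisfies $\lang f,g\rang^*=\lang g,f\rang$.
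\end{Corollary}

\subsection{}

Every Laurent polynomial $f$ equals
$\sum_\be\lang I_\be,f\rang I_\be/N_\be$. Take $f=E_\al$ and use
\eqref{fE} and \eqref{exv}. The coefficient of $I_\al$ must be $1$, so
$$
E_\al(\wh0)=N_\al/I_\al(\wh\al)^*=\kappa_\al^*\ne0\,,
$$
which is a form of the known evaluation formula \cite{St,M}. The whole
expansion reads as follows.

\begin{Theorem}[Binomial theorem]\label{T4}
For every $\al\in\Z^n$, with $N_\be$ given by \eqref{norm},
$$
\frac{E_\al(x)}{E_\al(\wh0)}=\sum_{\be\subset\al}
\frac{I_\be(\wh\al)^*\,I_\be(x)}{N_\be}\,.
$$
\end{Theorem}

\section{Other root systems}

\subsection{}

Now let $R$ be any irreducible reduced root system, $W$ its Weyl
group, and $L$ a lattice between the root and weight lattices. Let $C$
be the real cone spanned by the simple roots. For dominant
$\la,\mu\in L$, write $\mu\le\la$ if $\la-\mu\in C$. Triangularity
with respect to this order is a weaker requirement than with respect
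to its integral version.

Let $m_\la$ be the orbit sums and $P_\la$ the Macdonald polynomials of
the self-dual pair $(R,R)$, with one Hecke parameter for each root
length. The nodes are given by $x^\nu(\wh\la)=q^{(\nu,\la)}\tau^\nu$,
where the point $\tau=t^\rho$ becomes $1$ when the Hecke parameters
are set to $1$. It is known \cite{C,M} that
$P_\la\equiv m_\la\mm{m_\mu}{\mu<\la}$, that $P_\la(\wh0)\ne0$, and
that the Fourier pairing, which is the bilinear form on $W$-invariants
with
\begin{equation}\label{fP}
\lang f,P_\la\rang=f(\wh\la)\,P_\la(\wh0)\,,
\end{equation}
is symmetric.

\begin{Theorem}\label{T5}
This pairing has an orthogonal basis of the form
$$
B_\mu\equiv m_\mu\mm{m_\nu}{\nu<\mu}
$$
if and only if $W$ is the group of all signed permutations of some
basis of $L$.
\end{Theorem}

If $W$ is such a group, the nodes have coordinates
$q^{\la_i}at^{n-i}$ after renaming the parameters. By
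Section~\ref{sym}, the polynomials $R_\mu$ are triangular, and
$R_\mu(\wh\la)=0$ unless $\mu\le\la$. They are orthogonal by
\eqref{fP} and symmetry. We prove the converse in two steps.

\subsection{}

Let $v\in L$. Consider the paths in $L$ from $0$ to $v$, with nonzero
steps, whose intermediate vertices lie in $-C\setminus\{0\}$. The
\emph{cost} of a path is the sum of the squared lengths of its steps.

\begin{Lemma}\label{L5}
If the basis $\{B_\mu\}$ exists and $v\notin C\cup-C$, then the
cheapest path from $0$ to $v$ is not unique.
\end{Lemma}

\begin{proof}
Expanding $P_\la$ in the basis $\{B_\mu\}$ and using \eqref{fP}, we
see that $B_\mu(\wh\la)=0$ unless $\mu\le\la$. Take $\mu$ so deep in
the dominant chamber that all paths of cost at most $|v|^2$, when
translated by $\mu$, stay inside it. Let $\la=\mu+v$, and let $S$ be
the set of dominant $\nu<\mu$. Then $\la\notin S$, and $B_\mu$
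vanishes at the nodes of $S\cup\{\la\}$. Hence
$$
\det\big[m_\nu(\wh\eta)\big]_{\nu\in S\cup\{\mu\},\
\eta\in S\cup\{\la\}}=0\,.
$$
Specialize to $\tau=1$. Each entry then has degree $(\nu,\eta)$ in
$q$. The term of the determinant given by a bijection
$\sigma:S\cup\{\mu\}\to S\cup\{\la\}$ has degree
$$
\sum_\nu(\nu,\sigma\nu)=\textup{const}-
\frac12\sum_\nu|\nu-\sigma\nu|^2\,.
$$
Such a bijection consists of a path from $\mu$ to $\la$ through $S$
and a permutation of the rest of $S$. A unique cheapest path would
give a unique term of top degree, and the determinant would not
vanish.
\end{proof}

\subsection{}

Assume that $\{B_\mu\}$ exists. Let $\Phi$ be the set of nonzero
$v\in L$ that cannot be written as a sum of two or more nonzero
$v_i\in L$ with $\sum|v_i|^2\le|v|^2$. This set is $W$-stable,
consists of primitive vectors, and generates $L$, by induction on
length. Lemma~\ref{L5} shows that $\Phi\subset C\cup-C$.

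Every $W$-orbit in $\Phi$ sums to zero, so it meets both $C$ and $-C$.
It thus contains some $u\in C$ that a simple reflection sends to $-C$,
and such a $u$ is proportional to the simple root. So every $v\in\Phi$
is proportional to a root. As $v$ is primitive, $2(u,v)/(v,v)$ is an
integer for all $u\in L$. For nonproportional $u,v\in\Phi$, the
decompositions $u=\pm v+(u\mp v)$ give $|(u,v)|<(v,v)$. Hence the
angle between $u$ and $v$ is $60^\circ$, $90^\circ$, or $120^\circ$.
If $R$ has two root lengths, some long and short roots meet at
$45^\circ$ or $30^\circ$. Therefore $\Phi$ is a multiple of the set of
roots of a single length. Rescale so that $(u,u)=2$ on $\Phi$. Then
$L$ is an even lattice, and $\Phi$ is the set of its vectors of
squared length $2$.

If the nonproportional vectors of $\Phi$ are mutually orthogonal, we
have the roots of $A_1$, the short roots of $B_n$, or the long roots
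of $C_n$. This is the case stated in the theorem.

Otherwise, unless $R=G_2$, there are $u_1,u_2\in\Phi$ which are
positive multiples of simple roots and have $(u_1,u_2)=-1$. Take
$v=u_1-u_2$, so that $v\notin C\cup-C$ and $|v|^2=6$. A path of
smaller cost has two steps, both in $\Phi$, and its first step $w$
satisfies $(w,v)=3$. This forces $w=u_1$ or $w=-u_2$, and only the
latter lies in $-C$. So the cheapest path is unique, contrary to
Lemma~\ref{L5}.

For $G_2$, the lattice $L$ is the root lattice and $\Phi$ consists of
the short roots. Let $u_1$ and $u_2$ be the short and the long simple
root, and take $v=u_1-u_2$, so that $|v|^2=14$. Then $v=2u_1+w$, where
$w=-u_1-u_2$ is a short root at $60^\circ$ to $u_1$. As $L$ has no
vectors of squared length $4$, a path of cost at most $6$ must have
three steps in $\Phi$, and these can only be $u_1,u_1,w$ in some
order. The intermediate vertices lie in $-C$ precisely when $w$ comes
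first. This again contradicts Lemma~\ref{L5}, and Theorem~\ref{T5} is
proved.

\end{document}
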